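# Symmetric state preparation by shallow circuits without ancillas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Intermediate measurements and feed forward let constant-depth circuits on a grid create long-range entanglement. Buhrman, Folkertsma, Loff and Neumann formalized this setting as $\mathsf{LAQCC}$ and prepared $n$-qubit Dicke states of weight $k=O(\sqrt n)$ in it. Later constant-depth circuits reach every weight with about $n^2$ qubits, and every permutation-symmetric state with about $n^3$ qubits. We show that no ancillas are needed. Every symmetric state of $n$ qubits can be prepared exactly and deterministically, in constant depth, on a two-dimensional grid that consists of the $n$ output qubits alone. The protocol prepares all nodes of a tree tensor network at once. It joins them by a teleportation whose byproducts are collective rotations, which one final layer of single-qubit gates removes. The main work is to implement this teleportation exactly, in less area than the block of qubits that it serves.

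## 1 Introduction

Noise limits the number of layers that a quantum device can run. Devices built for error correction can also measure qubits during a computation and react to the outcomes, and this ability can replace depth. Buhrman, Folkertsma, Loff and Neumann captured it in the model of *Local Alternating Quantum-Classical Computations* ($\mathsf{LAQCC}$) [BFLN24]. The saving in depth usually costs many extra qubits. We ask whether this cost is necessary for their main example, the Dicke states

$$|D^n_k\rangle=\binom nk^{-1/2}\sum_{x\in\{0,1\}^n:\,|x|=k}|x\rangle ,$$

and more generally for the *symmetric states* $\sum_k\alpha_k|D^n_k\rangle$.

The protocol of [BFLN24] has constant depth for $k=O(\sqrt n)$. Piroli, Styliaris and Cirac gave cheaper protocols that are approximate [PSC24]. Joshi and Vasconcelos reached every $k$ exactly, using fan-out gates [JV26]. Gretta, Gupta and Joshi extended this to all symmetric states [GGJ26], and Luo, Chen and Ma gave explicit ancilla counts for both tasks [LCM26]. Without ancillas, Huang et al. prepare Dicke states in depth $O(\log n)$ with all-to-all connectivity [HZH+26].

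The usual tools do not reach linear width. Constant-depth Hamming weight circuits use a near-linear number of ancillas [ZYNZ26]. Zhou proved that constant-depth fan-out circuits need superlinear width even for the exact OR of $n$ qubits [Zho26]. Our protocol never counts the output qubits and never reflects about a state on them.

We start from the tree of Bärtschi and Eidenbenz, which divides the weight of a block among its sub-blocks [BE22]. Each node of this tree commutes with collective rotations. We therefore connect the nodes by teleportation based on an irreducible representation of $SU(2)$ [BDMS00], and push the byproducts to the leaves. Pushing byproducts through symmetric tensors is a known method for matrix product states of fixed bond dimension [SCWG23, SKC+24].

The difficulty here is that the bond dimension grows. A block of $m$ qubits has a bond of dimension $m+1$, and its teleportation measurement is specified by about $m^3$ amplitudes. All levels of the tree must fit on the grid together, so this measurement has to use area well below $m$. We reduce it to a few queries to a table with about $m^{7/4}$ entries, and we let many blocks share one copy of the table.

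**Summary of results**

- Every symmetric state has an exact $\mathsf{LAQCC}$ circuit on $n$ qubits (Theorem 4.5). Its last layer selects single-qubit gates from a list of polynomial length.
- If feed forward may only apply Pauli gates controlled by parities, then $O(n^{1+\varepsilon})$ qubits suffice for any fixed $\varepsilon>0$. The same holds for unitary fan-out circuits (Corollary 4.6).
- Any $w$ parallel queries to a table of $w^2$ phases run in constant depth on a grid of side $O(w^{1+\varepsilon})$ (Lemma 3.3).

| Reference | States | Depth | Qubits | Connectivity |
|---|---|---|---|---|
| [BFLN24] | Dicke, $k=O(\sqrt n)$ | $O(1)$ | $O(n^2\log n)$ | grid |
| [JV26] | Dicke | $O(1)$ | $O(n^2\sqrt{\log n})$ | all-to-all |
| [GGJ26] | symmetric | $O(1)$ | $\mathrm{poly}(n)$ | all-to-all |
| [LCM26] | symmetric | $O(1)$ | $O(n^3\sqrt{\log n})$ | all-to-all |
| [HZH+26] | Dicke | $O(\log n)$ | $n$ | all-to-all |
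| **Theorem 4.5** | **symmetric** | $O(1)$ | $n$ | **grid** |

*Table 1: Exact deterministic protocols.*

The number of qubits in Theorem 4.5 is the minimum possible. The depth is a very large constant, so the result is an asymptotic one.

**Organization of the paper.** Section 2 fixes the model and notation. Section 3 introduces circuits with tables and places them on the grid. Section 4 gives the protocol. Appendix A proves three analytic estimates.

## 2 Preliminaries

### 2.1 The model

An $\mathsf{LAQCC}$ circuit acts on a grid of qubits initialized to $|0\rangle$. It has a constant number of layers of arbitrary single-qubit gates, nearest-neighbor CNOT gates and single-qubit measurements. Between layers, an $\mathsf{NC}^1$ circuit processes the outcomes and controls later gates. As for the state classes of [BFLN24], no uniformity is required. A preparation is *exact* if every sequence of outcomes gives the target state up to a global phase.

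A measured qubit can be reset by an $X$ gate and reused. The controller may also select a single-qubit gate from a precomputed list of polynomial length. This is a restricted form of the outcome-dependent local unitaries of [PSC21], and we use it only in the last layer.

The *$n$-qubit grid* is a square of side $\lfloor\sqrt n\rfloor$, with the remaining sites attached consecutively along its right side and then its bottom side.

### 2.2 Fan-out circuits

A *fan-out circuit* is a unitary constant-depth circuit of single-qubit gates and fan-out gates, without locality constraints. Its *width* is its number of qubits. The notation $\tilde O$ hides polylogarithmic factors, and $\log$ has base two. We use the following results.

1. Every function in $\mathsf{TC}^0$ has an exact fan-out circuit of polynomial width. The OR of $w$ bits and the test for Hamming weight one have width $\tilde O(w)$ [HŠ05, TT16]. The class $\mathsf{TC}^0$ contains iterated addition and multiplication, division and Chinese remaindering [HAB02].
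2. The uniform superposition of $q$ basis states has a fan-out circuit of width $\mathrm{polylog}(q)$. The $W$-state on $R$ qubits has one of width $\tilde O(R)$ [BFLN24].
3. If a circuit reaches a subspace with amplitude $\sin\frac{\pi}{4h+2}$, then $h$ rounds of amplitude amplification reach it with certainty [BHMT02].

### 2.3 Symmetric states

We store a symmetric state of $m$ qubits in a binary *weight register*, through the isometry $E_m:|k\rangle\mapsto|D^m_k\rangle$. A single-qubit unitary $U$ acts on this register as $\pi_m(U)=E_m^\dagger U^{\otimes m}E_m$. Let

$$Z(\alpha)=\begin{pmatrix}1&0\\0&e^{\mathrm i\alpha}\end{pmatrix},\qquad Y(\beta)=\begin{pmatrix}\cos\frac\beta2&-\sin\frac\beta2\\ \sin\frac\beta2&\cos\frac\beta2\end{pmatrix},\qquad d_{ab}(\beta)=\langle a|\pi_m(Y(\beta))|b\rangle .$$

The Wigner function $d_{ab}$ is real, and its square is a polynomial of degree at most $m$ in $\cos\beta$. Schur orthogonality gives

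$$\frac12\int_0^\pi d_{ab}(\beta)^2\sin\beta\,d\beta=\frac1{m+1}.\tag{1}$$

We write

$$B^m_a(\theta)=\binom ma^{1/2}\sin^a\tfrac\theta2\,\cos^{m-a}\tfrac\theta2,\qquad \theta_a=2\arcsin\sqrt{a/m}.$$

Finally, let $N$ be the power of two with $\sqrt m\le N<2\sqrt m$. Cut $[0,\pi]$ into $N$ equal *cells*, and let $G$ be the set of their midpoints.

## 3 Table circuits in $\mathsf{LAQCC}$

### 3.1 Definitions

**Definition 3.1.** A *table gate* of size $2^\ell$ is any diagonal unitary on $\ell$ qubits. A *table circuit* is a fan-out circuit that may also contain table gates. Its *table size* is the total size of its distinct table gates.

A *bus circuit* of side $X$ is a fan-out circuit on an $X\times X$ array. In each layer, its fan-out gates lie in disjoint segments of rows, or in disjoint segments of columns. A gate may skip qubits in its segment.

Together with Hadamard gates, table gates can look up any function of a register $x$. By the Euler decomposition, they can also apply any single-qubit gate that depends on $x$. Controlling or inverting a table circuit changes its resources by constant factors.

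**Lemma 3.2.**

(a) *Select $X$ rows and $X$ columns of a grid, each followed by an unselected one. Any bus circuit of side $X$ runs in $\mathsf{LAQCC}$ on their crossings, with only parity-controlled Pauli corrections.*

(b) *A bus circuit can swap any $W$ disjoint pairs of qubits after $O(W)$ rows and columns are inserted.*

(c) *A fan-out circuit of width $w$ has a bus circuit of side $O(w)$.*

(d) *For fixed $\sigma>0$ and large $\ell$, a table gate on $\ell$ qubits has a bus circuit of side $\sigma2^{\ell/2}$. The depth depends on $\sigma$.*

*Proof.* (a) For each fan-out gate, prepare a GHZ state on the free line next to its segment [BFLN24]. Apply a CNOT from the control to its neighbor on that line, measure the neighbor and correct the other GHZ qubits. They now hold copies of the control. Apply CNOT gates to the targets, measure the copies in the $X$ basis, correct the control and reset the line.

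(b) Give each pair a new row, and a new column just to the right of each of its two qubits. This joins the pair by a path of five straight pieces. The middle three pieces lie on private lines. The outer two cross only new columns, so they are disjoint for different qubits. Swap along the pieces one at a time, for all pairs in parallel.

(c) For each layer, use (b) to move the qubits into one row so that every gate acts on consecutive qubits.

(d) Compute one-hot encodings of the four quarters of the address. Their pairwise ANDs give one-hot encodings of the two halves, in width $O(2^{\ell/2})$. Copy these along the rows and the columns of an array, apply one controlled phase at each crossing, and uncompute. This has side $O(2^{\ell/2})$. To lower the constant, handle the values of the leading $O(1)$ address bits one after another on the same, smaller array. ∎

By (b), bus circuits can be placed side by side and connected. We may also assume that every input or output qubit has a row of its own.

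### 3.2 Sharing a table

Many copies of a gate can cost little more than one copy [Kre23]. We need this in constant depth and in the plane, for worst-case addresses. Following an idea of Upfal and Wigderson for shared memory [UW87], we store every entry in several places.

**Lemma 3.3.** *For every $\varepsilon>0$, a table circuit of width at most $w$ and table size at most $w^2$ has a bus circuit of side $O(w^{1+\varepsilon})$.*

*Proof.* By Lemma 3.2 it suffices to treat one layer of table gates, for large $w$. Concatenate the tables in order of decreasing size, and prefix each address with constant bits. The task is then to apply $\exp(\mathrm i\sum_i\vartheta(x_i))$ for at most $w$ addresses $x_i$ in a field $\mathbb F$ of size $2^\ell=\Theta(w^2)$.

*Choice of buckets.* Fix a small $\delta>0$. Let $\rho=\lceil w^\delta\rceil$ and $D=2\rho(\ell+3)$, and let $B$ be the power of two in $[12\rho w,24\rho w)$. For $j\le D$, let $h_j(x)$ be the first $\log B$ bits of the value at $x$ of an independent random polynomial of degree less than $w$. Each $h_j$ is $w$-wise independent.

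Call $x\in S\subseteq\mathbb F$ *blocked* if, for every $j$, another element of $S$ has the same value under $h_j$. Suppose that $S$ has $s\le w$ elements, of which at least $s/\rho$ are blocked. Then under every $h_j$, at least $t=\lceil s/2\rho\rceil$ elements collide with an earlier element. For one $j$ this has probability at most

$$\binom st(s/B)^t\le(2e\rho w/B)^t\le2^{-t}.$$

A union bound over all nonempty $S$ gives $\sum_s2^{\ell s}2^{-Ds/2\rho}\le1/7$.

The size of a *bucket* $h_j^{-1}(b)$ has mean and variance at most $|\mathbb F|/B$. By Chebyshev's inequality, some bucket exceeds its mean by $2\sqrt{D|\mathbb F|}$ with probability at most $1/4$. We can therefore fix the $h_j$ with two properties:

- every nonempty $S$ of size at most $w$ has fewer than $|S|/\rho$ blocked elements;
- every bucket has at most $w^{1+O(\delta)}$ elements.

*The circuit.* Use a square array with $w^{1+O(\delta)}$ rows of processors, each of side $w^{O(\delta)}$. A processor can perform $\mathsf{TC}^0$ computations on words of $w^{O(\delta)}$ bits. A word can be copied along a row or column. The words in a row can be added in $O(1/\delta)$ steps, by a tree of arity $\rho$. Request $i$ is copied along row $i$ and column $i$.

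1. Processor $(i,i')$ compares $x_i$ with $x_{i'}$. Row sums give the multiplicity $\mu_i$ of $x_i$, and tell whether $i$ is its first occurrence. First occurrences are *active*.
2. Processor $(i,e)$ evaluates the degree-$e$ terms of the $D$ polynomials at $x_i$, and row sums give all $h_j(x_i)$. The power $x_i^e$ is a product of at most $\ell$ Frobenius images of $x_i$. These are linear over $\mathbb F_2$, and their product reduces to iterated integer multiplication.
3. Compare the hash values of all active requests. Each unblocked one picks the first $j$ for which its value is unique. It sends $(j,h_j(x_i),x_i,\mu_i)$ along column $i$ and becomes inactive.
4. Assign one row to each bucket, and one processor in that row to each element $x$ of the bucket. At most one message is addressed to the row. A row sum selects it, and it is copied along the row. If its address is $x$, the processor of $x$ applies $e^{\mathrm i\mu_i\vartheta(x)}$, with one phase gate for each bit of $\mu_i$.

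After $\lceil1/\delta\rceil$ repetitions of steps 3 and 4, no request is active. Every distinct address has been served exactly once. Uncompute everything except the phases, and take $\delta$ small enough. ∎

### 3.3 Routines for exact amplitudes

Consider a circuit with an input, an output and a work register, in which the input only controls fan-out gates. It *yields* the vector $v_x$ if, on $|x\rangle|0\rangle|0\rangle$, the component with zero work register is $|x\rangle|v_x\rangle|0\rangle$. To *reject* means to flip a work qubit that is not used again.

The first routine combines parallel repetition with amplitude amplification, in the spirit of [JV26, GGJ26].

**Lemma 3.4.** *Let a table circuit $A$ of width $w$ yield $\kappa_x\phi_x$, where $\phi_x$ is a unit vector and $\kappa_x>0$. Suppose $\Omega(1/R)\le\kappa_x^2\le1/R$ for a power of two $R$. Then $|x\rangle|0\rangle\mapsto|x\rangle|\phi_x\rangle$ has a table circuit of width $\tilde O(Rw)$. Besides the tables of $A$, it uses $O(1)$ table gates on $x$ and one further qubit. These are not needed if $\kappa_x$ is independent of $x$.*

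*Proof.* Run $R$ copies of $A$. Record in an $R$-bit string which copies have a zero work register, and reject unless exactly one does. Move the output of that copy to the output register. Apply $A^{-1}$ to the other copies, and the inverse $W$-state circuit to the string.

A copy fails with amplitude $(1-\kappa_x^2)^{1/2}$, and $A^{-1}$ returns a failed copy to zero with that same amplitude. So this circuit yields

$$\sqrt R\,\kappa_x(1-\kappa_x^2)^{R-1}\,\phi_x ,$$

where the coefficient is $\Omega(1)$. Rotate a fresh work qubit, depending on $x$, to lower the coefficient to $\sin\frac\pi{4h+2}$ for a constant $h$. Then amplify, using OR gates for the reflections. ∎

For the next two lemmas, fix $m$ and $T\le m^{O(1)}$, and let all integers have $O(\log m)$ bits. A map is *easy* if it has a table circuit of width $\mathrm{polylog}(m)$ and table size $\tilde O(T)$. Fix $\tilde O(T)$ nonzero complex constants $c$ with $\bigl|\ln|c|\bigr|\le m^{O(1)}$. A *monomial* is a product of $O(1)$ powers $c^e$, where the index of $c$ and the integer $e$ are easy functions of the input.

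**Lemma 3.5.** *For every monomial $A$, an easy circuit yields the scalar $A$ on all inputs with $|A|\le1/2$.*

*Proof.* Expand the exponents in binary. This writes $A$ as a product of $K=O(\log m)$ entries from a list of $\tilde O(T)$ numbers, which includes $1$. Write each entry as $\mu e^{f/2K}$, with $f$ an integer and $e^{-1/2K}<|\mu|\le1$. The product of the $|\mu|$ exceeds $1/2$, so the sum $F$ of the $f$ is not positive.

For each factor, rotate a work qubit to have amplitude $\mu$ on $|0\rangle$. Look up and add the $f$. For each term $2^j$ in the binary expansion of $-F$, rotate a work qubit to have amplitude $e^{-2^j/2K}$ on $|0\rangle$. Then uncompute all integers. ∎

**Lemma 3.6.** *Let $\phi_x=\sum_i\bigl(\sum_jA_x(i,j)\bigr)|i\rangle$ be unit vectors, where $A$ is a monomial. Suppose that for each $x$ the pairs $(i,j)$ are partitioned into $\mathrm{polylog}(m)$ classes. Suppose that each class lies in a set $\{(i,j):i\in I,\ j\in J_i\}$ with $|I|\le2^p$ and $|J_i|\le2^{p'}$, and that on the class*

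$$|A_x(i,j)|\le\Lambda\,2^{-p/2-p'},\qquad\Lambda=\mathrm{polylog}(m).\tag{2}$$

*Assume that the class of a pair is easy to compute. Assume the same for $p$, $p'$ and the conversions between elements of $I$ or $J_i$ and their ranks. Then $|x\rangle|0\rangle\mapsto|x\rangle|\phi_x\rangle$ is easy.*

*Proof.* Pad the number of classes to a power of two $L$. With Hadamard gates, choose a class, a $p$-bit rank in $I$ and a $p'$-bit rank in $J_i$. Compute $(i,j)$, and reject unless this pair exists and belongs to the chosen class. Multiply the amplitude by $A_x(i,j)2^{p/2+p'}/2\Lambda$, using Lemma 3.5.

Uncompute $j$, and erase the first rank using $i$. Apply Hadamard gates to the second rank, uncompute $p$ and $p'$, and apply Hadamard gates to the class register. This yields $\phi_x/(2L\Lambda)$. The coefficient does not depend on $x$, so Lemma 3.4 completes the proof. ∎

## 4 Symmetric state preparation in $\mathsf{LAQCC}$

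We arrange the output qubits in a tree of nested blocks. The protocol has five steps.

1. **Loading** prepares $\sum_k\alpha_k|k\rangle$ in the weight register of the root.
2. **Splitting** divides the weight of each block among its children. Every inner node below the root does this at the same time, on one half of a maximally entangled pair.
3. **Fusing** teleports the register made by each parent into the pair of its child.
4. **Expanding** applies $E_m$ at the leaves, which have constant size.
5. **Correcting** removes the teleportation byproducts.

### 4.1 Loading

**Lemma 4.1.** *Every unit vector $\sum_{k=0}^n\alpha_k|k\rangle$ is prepared by a table circuit of width $\tilde O(n^{1/3})$. In each layer, the table gates have equal size, and their sizes add up to $O(n)$ when repetitions are counted.*

*Proof.* Write $k$ with three digits in a base $b=\Theta(n^{1/3})$ that is a power of two. Prepare the digits in turn. Given the earlier digits $x$, the next digit must be put in a unit vector $\sum_j\gamma_{x,j}|j\rangle$.

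With one $x$-dependent gate for each $j$, prepare the normalized product state proportional to $\bigotimes_{j<b}(|0\rangle+\gamma_{x,j}|1\rangle)$. These $b$ gates have size $O(b^2)$ each. Reject unless the Hamming weight is one, and convert from one-hot to binary as in [BFLN24]. This yields the required vector with coefficient

$$\prod_j(1+|\gamma_{x,j}|^2)^{-1/2}\ge e^{-1/2}.$$

Apply Lemma 3.4 with $R=1$. ∎

### 4.2 Splitting

For $m=m_1+\dots+m_g$, define

$$V|k\rangle=\sum_{k_1+\dots+k_g=k}\left(\frac{\binom{m_1}{k_1}\cdots\binom{m_g}{k_g}}{\binom mk}\right)^{1/2}|k_1\rangle\cdots|k_g\rangle .$$

Counting strings gives $(E_{m_1}\otimes\dots\otimes E_{m_g})V=E_m$. It follows that

$$V\pi_m(U)=\bigl(\pi_{m_1}(U)\otimes\dots\otimes\pi_{m_g}(U)\bigr)V.\tag{3}$$

**Lemma 4.2.** *Suppose that the $m_i$ are $\Theta(m/g)$ and take $O(1)$ distinct values. Then $V$ has a table circuit of width $g^2\,\mathrm{polylog}(m)$. Apart from $O(1)$ uses of table gates of size $O(m)$, its table size is $\tilde O(m/g+\sqrt m)$.*

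*Proof.* We first compute from $k$ an angle $\eta\in G$ with $|\eta-\theta_k|=O(m^{-1/2})$. Keep the leading half of the significant bits of $\min(k,m-k)$, and set the others to zero. This changes its square root by $O(1)$, and hence $\theta_k$ by $O(m^{-1/2})$. So $\eta$ can be looked up in a table of size $\tilde O(\sqrt m)$.

Given $\eta$, the state $\sum_aB^{m_i}_a(\eta)|a\rangle$ is easy for $T=m/g+\sqrt m$. To see this, use Lemma 3.6 with $p'=0$. The amplitudes are monomials, and they are unimodal in $a$. Let $\ell=\lceil\log(m_i+1)\rceil$. For $0\le\lambda<\ell$, class $\lambda$ consists of the $a$ whose squared amplitude lies in $(2^{-\lambda-1},2^{-\lambda}]$. It is contained in the interval where the squared amplitude exceeds $2^{-\lambda-1}$, so $p=\lambda+1$ works. The remaining $a$ form one class with $p=\ell$. We look up the endpoints of all intervals from $\eta$, and (2) holds with $\Lambda=\sqrt2$.

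We now use a coherent form of probabilistic divide-and-conquer [AD16]. Prepare this state in the registers $k_1,\dots,k_{g-1}$. Set $k_g=k-\sum_{i<g}k_i$, and reject unless $0\le k_g\le m_g$. Multiply the amplitude by

$$B^{m_g}_{k_g}(\eta)/\Lambda_\eta,\qquad\Lambda_\eta^2=\frac C{\sqrt{m_g}\,\sin\eta}.$$

For a large constant $C$, this monomial is at most $1/2$ by Lemma A.1(a). The product $\prod_iB^{m_i}_{k_i}(\eta)$ equals $B^m_k(\eta)$ times the corresponding coefficient of $V|k\rangle$. So the circuit yields $\kappa_kV|k\rangle$ with $\kappa_k=B^m_k(\eta)/\Lambda_\eta$. Lemma A.1(b) gives $\kappa_k^2=\Theta(g^{-1/2})$.

Adding $g$ integers in a tree of arity $g^\delta$, for a small constant $\delta$, takes width $g^{3/2}\mathrm{polylog}(m)$. Apply Lemma 3.4 with $R=\Theta(\sqrt g)$. Finally, erase $k$ by subtracting $\sum_ik_i$. ∎

### 4.3 Fusing

We first choose the rotation angles that the teleportation can produce. Let $M=32N^2$, and cut $[0,\pi]$ into $M$ equal intervals. In the middle half of the $i$-th interval, choose $\beta_i$ such that

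$$\tau_i:=\tan(\beta_i/2)=e^{t_i/2M}\quad\text{for an integer }t_i .$$

This is possible because increasing $t_i$ by one changes the angle by at most $1/(2M)$. Moreover, $|t_i|=O(M\log M)$. Lemma A.2 gives positive quadrature weights $w_i$ for these angles. By (1),

$$|\phi_{ab}\rangle=\sum_i\sqrt{(m+1)w_i}\;d_{ab}(\beta_i)\,|i\rangle$$

is a unit vector for all $0\le a,b\le m$.

**Lemma 4.3.** *The map $|a\rangle|b\rangle|0\rangle\mapsto|a\rangle|b\rangle|\phi_{ab}\rangle$ has a table circuit of width $\mathrm{polylog}(m)$ and table size $\tilde O(m^{7/4})$.*

*Proof.* We apply Lemma 3.6 with $T=m^{7/4}$. Let $\xi,\eta,\zeta\in G$ be the midpoints of the cells that contain $\theta_a,\theta_b,\beta_i$, respectively.

*Step (1): an exact sum.* Write $c=\cos(\beta_i/2)$ and $s=\sin(\beta_i/2)$. Applying $Y(\beta_i)^{\otimes m}$ to $(|0\rangle+z|1\rangle)^{\otimes m}$ gives

$$\sum_b\binom mb^{1/2}d_{ab}(\beta_i)z^b=\binom ma^{1/2}(s+cz)^a(c-sz)^{m-a}.$$

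Let $\Phi$ be the set of the $M$ odd multiples of $\pi/M$ in $(-\pi,\pi)$. Since $M>m$, averaging over $z=re^{\mathrm i\varphi}$ with $\varphi\in\Phi$ extracts each coefficient exactly, for any $r>0$. Hence $\langle i|\phi_{ab}\rangle=\sum_{\varphi\in\Phi}A_{ab}(i,\varphi)$, where

$$A_{ab}(i,\varphi)=\frac{\sqrt{(m+1)w_i}}M\binom ma^{1/2}\binom mb^{-1/2}s^ac^{m-a}z^{-b}\Bigl(1+\frac z{\tau_i}\Bigr)^a(1-z\tau_i)^{m-a}.\tag{4}$$

*Step (2): a choice of radius that needs few constants.* Let $q=\lceil\sqrt N\rceil$. Take $r=e^{(2u+t_i)/2M}$, where the integer $u$ satisfies

$$u\equiv0\pmod{q+1},\qquad u+t_i\equiv0\pmod q .$$

The solutions have spacing $q(q+1)\le6N$. The corresponding angles $\theta=2\arctan r$ have gaps at most $6N/M<\pi/(2N)$. So we can fix $u=u(\eta,i)$ such that $\theta$ lies in the middle half of the cell of $\eta$. Then $|u|=O(M\log M)$, and $u$ can be looked up in a table of size $\tilde O(m^{3/2})$.

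Both $r/\tau_i=e^{u/M}$ and $r\tau_i=e^{(u+t_i)/M}$ now lie in a fixed set of $O(M\log M/q)=\tilde O(m^{3/4})$ numbers. The last two bases in (4) therefore take $\tilde O(m^{7/4})$ values. Their moduli lie between $\sin(\pi/M)$ and $m^{O(1)}$. The factor $z^{-b}$ is a product of powers of $e^{1/2M}$ and $e^{\mathrm i\pi/M}$, and the other factors need $O(m)$ constants. Thus $A$ is a monomial.

*Step (3): the size of the terms.* Define $\chi(\beta,\theta,\varphi)\in[0,\pi]$ by

$$\cos\chi=\cos\beta\cos\theta-\sin\beta\sin\theta\cos\varphi .$$

This is the polar angle of the point $(\theta,\varphi)$ of the Bloch sphere after the rotation $Y(\beta)$. It is $1$-Lipschitz in each argument, and monotone in $|\varphi|$. For $\chi=\chi(\beta_i,\theta,\varphi)$, equation (4) and Lemmas A.1 and A.2 give

$$|A_{ab}(i,\varphi)|=\frac{\sqrt{(m+1)w_i}}M\,\frac{B^m_a(\chi)}{B^m_b(\theta)}=O\!\left(\frac1M\sqrt{\frac{\sin\zeta\,\sin\eta}{\sin\xi}}\right)e^{-m(\chi-\theta_a)^2/8}.\tag{5}$$

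Let $\Delta=16\log(2m)/\sqrt m$, and define the *window*

$$\Phi_{\xi\eta\zeta}=\{\varphi\in\Phi:\ |\chi(\zeta,\eta,\varphi)-\xi|\le\Delta\}.$$

It consists of an interval of $\Phi$ and its mirror image.

*Step (4): the classes.* All pairs $(i,\varphi)$ with $\varphi$ outside the window form one class, with $p=p'=\log M$. For these pairs, $|\chi-\theta_a|\ge\Delta-2\pi/N\ge\Delta/2$. The exponential in (5) is then at most $m^{-8}$, so (2) holds.

Classify the other pairs by $\lceil\log\sin\zeta\rceil$ and by $p'=\lceil\log|\Phi_{\xi\eta\zeta}|\rceil$. Suppose that a class involves $\nu$ cells $\zeta$. Let $I$ consist of the $\nu M/N$ indices $i$ in these cells, let $p=\lceil\log|I|\rceil$, and let $J_i$ be the window. By (5), on this class

$$|A_{ab}(i,\varphi)|^2\,2^{p+2p'}=O\!\left(\frac{\sin\eta}{MN\sin\xi}\sum_{\zeta\in G}\sin\zeta\,|\Phi_{\xi\eta\zeta}|^2\right).$$

By Lemma A.3 this is $\mathrm{polylog}(m)$, which proves (2).

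The endpoints of a window, its class, and the rank of $\zeta$ in that class depend only on $(\xi,\eta,\zeta)$. They can be stored, along with $p$ and the inverse ranking, in tables of size $\tilde O(N^3)=\tilde O(m^{3/2})$. All hypotheses of Lemma 3.6 hold. ∎

**Lemma 4.4.** *Let $P$ be a weight register for $m$ qubits, and let $Q,Q'$ be in the state $(m+1)^{-1/2}\sum_{b=0}^m|b\rangle|b\rangle$. There is a table circuit on $P$ and $Q$, of width $\mathrm{polylog}(m)$ and table size $\tilde O(m^{7/4})$, with the following property. After its qubits are measured, $Q'$ holds the former state of $P$ with $\pi_m(U)$ applied. The unitary $U$ is determined by $O(\log m)$ bits, which are computable in $\mathsf{NC}^1$ from the outcomes.*

*Proof.* Apply Lemma 4.3 to $P$ and $Q$, and measure $i$. Then measure $P$ and $Q$ in the Fourier basis modulo an integer larger than $m$. Together these measurements act on $|a\rangle|b\rangle$ as a multiple of $e^{\mathrm i\alpha a}d_{ab}(\beta_i)e^{\mathrm i\gamma b}$, for known $\alpha$ and $\gamma$. A state $\sum_a\psi_a|a\rangle$ of $P$ thus becomes a multiple of

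$$\sum_{a,b}e^{\mathrm i\gamma b}d_{ab}(\beta_i)e^{\mathrm i\alpha a}\psi_a|b\rangle=\pi_m\bigl(Z(\gamma)Y(-\beta_i)Z(\alpha)\bigr)|\psi\rangle$$

on $Q'$. By linearity, this also holds when $P$ is entangled with other registers.

It remains to implement the Fourier measurement exactly. As modulus, take the smallest product of the first primes that exceeds $m$. Convert the register in place to its residues. It suffices to measure each residue in the Fourier basis $\{|F_y\rangle\}$ of its prime $p=O(\log m)$.

Append $p-1$ registers in uniform superposition, and subtract their sum from the residue. This maps $|F_y\rangle$ to $|F_y\rangle^{\otimes p}$ [CW00]. On copy number $y'$, undo the preparation of $|F_{y'}\rangle$ and measure. The result is all zeros exactly when $y'=y$. So each measurement record identifies $y$ and acts as a multiple of $\langle F_y|$. ∎

### 4.4 Symmetric states without ancillas

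**Theorem 4.5.** *Every symmetric state $\sum_{k=0}^n\alpha_k|D^n_k\rangle$ is prepared exactly and deterministically by an $\mathsf{LAQCC}$ circuit on the $n$-qubit grid. The depth is an absolute constant. Before the last layer, all feed forward consists of parity-controlled Pauli gates. In the last layer, each qubit receives a single-qubit gate selected by $O(\log n)$ classical bits.*

*Proof.* Choose $J$ with $2^{15J}\le\lfloor\sqrt n\rfloor<2^{15(J+1)}$, and fix a large constant $t_*\ge400$. If $J\le t_*$, then $n$ is bounded and the claim is trivial.

*The tree.* Cut the square into $2^{15J}$ horizontal bands, where band $i$ starts at row $\lfloor i\lfloor\sqrt n\rfloor/2^{15J}\rfloor$. Cut it vertically in the same way. Call the resulting rectangles *units*, and add each attached site to the adjacent unit. Every unit has $\Theta(1)$ sites.

A *block of height $t$* is an aligned square of $2^{8t}\times2^{8t}$ units. It has $\Theta(2^{16t})$ sites. Aligned squares of any one scale have only $O(1)$ different numbers of sites.

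We use the heights obtained from $J$ by iterating $t\mapsto t'=t-\lceil t/100\rceil$, down to the first one that is at most $t_*$. The blocks of these heights form the tree. The blocks of height $J$ are the children of the root, and the lowest blocks are the leaves. An inner node of height $t$ has $g=2^{16(t-t')}=O(2^{0.16t})$ children.

*The circuit.* The root performs **Loading**. It then splits into the $2^{14J}$ blocks of height $J$, in at most $28$ successive rounds of Lemma 4.2. Each round cuts every square into $4^{\lceil J/4\rceil}$ squares, or fewer in the last round.

Simultaneously, every other inner node $v$ prepares a maximally entangled pair $Q_v,Q'_v$ and applies **Splitting** to $Q'_v$. Each node $v$ below the root then receives the register $P_v$ that its parent made for it. The inner nodes apply **Fusing** to $P_v$ and $Q_v$, which gives unitaries $U_v$.

*Correctness.* Splitting at $v$ and fusing at $v$ act on different registers. We may therefore analyze the circuit as if each node, from the root downward, first fused and then split. By Lemma 4.4, node $v$ applies $V\pi(U_v)$ to the register it receives. By (3), the rotation passes to all its children.

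Let a leaf have the ancestors $v_1,\dots,v_h$ below the root, listed from the top. After **Expanding**, the state is the target with $U_{v_h}\cdots U_{v_1}$ applied to every qubit of this leaf, and likewise for the other leaves. **Correcting** applies the inverse. Each $U_v$ of height $t$ is specified by $O(t)$ bits, and the heights decrease geometrically. So $O(J)=O(\log n)$ bits select the correction.

*Cost below the root.* A *tile of height $t$* is an aligned square of $2^{15t}\times2^{15t}$ units. It contains $2^{14t}$ blocks of height $t$. By Lemmas 4.2 and 4.4, their circuits have total width

$$2^{14t}g^2\,\mathrm{poly}(t)=2^{14.32t}\,\mathrm{poly}(t).$$

There are only $O(1)$ block sizes, so their joint table size is $2^{28t}\mathrm{poly}(t)$. Lemma 3.3 with $\varepsilon=1/100$ combines them into one bus circuit of side $O(2^{14.5t})$. A tile of leaves only stores their registers, and satisfies the same bound. The implied constants do not depend on $t_*$.

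*Cost of the root.* The root circuit has width $2^{14.5J}\mathrm{poly}(J)$. Set aside the table gates of Lemma 4.1, and the $O(1)$ gates of size $O(n)$ in the first splitting round. The remaining table size is $2^{29.5J}\mathrm{poly}(J)$, so Lemma 3.3 gives side $O(2^{14.9J})$.

The gates set aside form $O(1)$ layers, each of equal gates with total size $O(n)$. Implement them by Lemma 3.2(d), arrange each layer in a square, and connect them by Lemma 3.2(b). This takes side $O(\sigma\sqrt n)+o(\sqrt n)$. For small $\sigma$ and large $t_*$, the whole root has side at most $2^{15J-3}$.

*Placement.* Let *line $i$* be the first row, or the first column, of band $i$. The root receives the lines whose index has $2$-adic valuation $1$. Height $t$ receives the lines of valuation $\lfloor t/4\rfloor$. Successive heights differ by at least four, so these sets are disjoint. All indices used are even, so Lemma 3.2(a) applies.

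A tile of height $t$ is crossed by at least $2^{14.75t-1}$ of its own lines in each direction, with evenly spaced indices. Keep every second one *spare*. For large $t_*$, the bus circuit of the tile fits on the crossings of the others. The root fits on half of its lines in the same way. Circuits of different heights use different lines, and circuits of equal height lie in disjoint tiles. They can thus all run at once, with row layers and column layers alternating.

*Delivering the registers.* A tile of height $t$ sends $O(t\,2^{14.16t})$ qubits to its subtiles of height $t'$. These qubits and the spare columns are both evenly distributed over the vertical strips of subtiles. So every qubit can be given a private spare column that crosses its destination subtile.

Move the qubit along its own output row to this column, then along the column to the row of its destination, and then along that row inside the subtile. In each of the three moves, the segments are disjoint across all tiles and heights. The root delivers its $O(J2^{14J})$ qubits in the same way.

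Finally, after **Fusing**, reset all qubits outside the leaf registers. A tile of leaves is a connected region of constant size, and it contains the registers of exactly its own leaves. A fixed nearest-neighbor circuit on this region performs **Expanding** in place. Every step has constant depth and uses only the $n$ sites of the grid. ∎

Without the **Loading** step, the same circuit applies $|k\rangle\mapsto|D^n_k\rangle$ to an unknown state of the root register.

### 4.5 Pauli corrections only

**Corollary 4.6.** *For every $\varepsilon>0$, every symmetric state of $n$ qubits is prepared exactly by a fan-out circuit of width $O(n^{1+\varepsilon})$. It also has an $\mathsf{LAQCC}$ circuit on $O(n^{1+\varepsilon})$ qubits that uses only parity-controlled Pauli corrections.*

*Proof.* After **Loading**, split repeatedly with arity $g=4^{\lceil\delta J\rceil}$, or less in the last round, until the units are reached. Then expand the units. This takes $O(1/\delta)$ successive rounds and no fusing.

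By Lemmas 4.2 and 3.3, a node of size $m$ has a bus circuit of side $\sqrt m\,n^{O(\delta)}$. Place it next to a square array of the circuits for its children, and connect them by Lemma 3.2(b). Each round adds $\sqrt n\,n^{O(\delta)}$ to the total side. Take $\delta$ small and apply Lemma 3.2(a). ∎

We leave open whether linear width is possible with Pauli corrections alone, and whether Theorem 4.5 holds on a line.

## A Useful estimates

**Lemma A.1.** *Let $0\le a\le m$ and $\theta\in[0,\pi]$.*

(a) $B^m_a(\theta)^2=O\bigl(1/(\sqrt m\sin\theta)\bigr)$.

(b) *If $|\theta-\theta_a|=O(m^{-1/2})$ and $\sin\theta=\Omega(m^{-1/2})$, then both $B^m_a(\theta)^2$ and $B^m_a(\theta_a)^2$ are $\Theta\bigl(1/(\sqrt m\sin\theta)\bigr)$.*

(c) $B^m_a(\theta)\le B^m_a(\theta_a)\,e^{-m(\theta-\theta_a)^2/8}$.

*Proof.* Part (a) is the standard bound on the probabilities of a binomial distribution with standard deviation $\frac12\sqrt m\sin\theta$.

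Stirling's formula gives $B^m_a(\theta_a)^2=\Theta\bigl(1/(1+\sqrt m\sin\theta_a)\bigr)$. Also $B^m_a(\theta)^2=B^m_a(\theta_a)^2e^{-mH}$, where $H$ is the relative entropy of a coin of bias $a/m$ with respect to a coin of bias $\sin^2(\theta/2)$. The Bhattacharyya and chi-squared bounds give

$$\frac{(\theta-\theta_a)^2}4\le-2\ln\cos\frac{\theta-\theta_a}2\le H\le\frac{(\cos\theta-\cos\theta_a)^2}{\sin^2\theta}.$$

The lower bound proves (c). Under the hypotheses of (b), the upper bound is $O(1/m)$ and $1+\sqrt m\sin\theta_a=\Theta(\sqrt m\sin\theta)$. ∎

The next proof follows the duality argument of [MNW01].

**Lemma A.2.** *For the angles $\beta_i$ of Section 4.3 there are weights with $\Omega(m^{-2})\le w_i\le O\bigl((\sin\beta_i+1/m)/m\bigr)$ such that every polynomial $f$ of degree at most $m$ satisfies*

$$\sum_iw_if(\cos\beta_i)=\frac12\int_0^\pi f(\cos\beta)\sin\beta\,d\beta .$$

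*Proof.* Let $F$ be a real cosine polynomial of degree at most $2m$. Write $\langle F\rangle$ for its mean on $[0,\pi]$, and $[F]=M^{-1}\sum_iF(\beta_i)$. Each of the $M$ intervals contains one angle. With Bernstein's inequality $\int|F'|\le2m\int|F|$, this gives

$$\bigl|\langle F\rangle-[F]\bigr|\le\frac1M\int_0^\pi|F'|\le\frac{2\pi m}M\langle|F|\rangle\le\frac15\langle|F|\rangle .$$

The same estimate holds with $|F|$ in place of $F$ on the left. Hence $|\langle F\rangle-[F]|\le\frac14[\,|F|\,]$. By the Hahn–Banach theorem there are numbers $|\epsilon_i|\le1/4$ with $\langle F\rangle=M^{-1}\sum_i(1+\epsilon_i)F(\beta_i)$ for all such $F$.

Let $K=\lfloor m/2\rfloor$. The Fourier series of $|\sin\beta|$, truncated at degree $m$, is

$$S(\beta)=\frac2\pi-\frac4\pi\sum_{j=1}^K\frac{\cos2j\beta}{4j^2-1}.$$

The coefficients telescope, so $\frac2{\pi(2K+1)}\le S(\beta)\le\sin\beta+\frac2{\pi(2K+1)}$. The integral in the lemma equals $\frac\pi2\langle f(\cos\beta)S(\beta)\rangle$. We may therefore take $w_i=\pi(1+\epsilon_i)S(\beta_i)/2M$. ∎

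**Lemma A.3.** *For all $\xi,\eta\in G$, the windows of Lemma 4.3 satisfy*

$$\sum_{\zeta\in G}\sin\zeta\,|\Phi_{\xi\eta\zeta}|^2\le\mathrm{polylog}(m)\,MN\,\frac{\sin\xi}{\sin\eta}.$$

*Proof.* Let $f$ be the indicator function of the band $\{\chi\in[0,\pi]:|\chi-\xi|\le2\Delta\}$, and let

$$h(\beta)=\frac1{2\pi}\int_{-\pi}^\pi f\bigl(\chi(\beta,\eta,\varphi)\bigr)\,d\varphi .$$

Suppose that $\beta$ lies in the cell of $\zeta$. Since $\chi$ is $1$-Lipschitz, the integrand equals one within distance $\pi/M$ of every point of the window. So $|\Phi_{\xi\eta\zeta}|\le Mh(\beta)$. The integral of $\sin\beta$ over this cell is at least $(2/N)\sin\zeta$. The sum in the lemma is thus at most $NM^2\|h\|^2$, where the norm is taken with respect to $d\mu=\frac12\sin\beta\,d\beta$.

Let $P_\ell$ be the Legendre polynomials, and let $f_\ell=\int f(\chi)P_\ell(\cos\chi)\,d\mu(\chi)$. By the addition formula, the average of $P_\ell(\cos\chi(\beta,\eta,\varphi))$ over $\varphi$ is $P_\ell(\cos\beta)P_\ell(\cos\eta)$. We also use the bound $P_\ell(\cos\theta)^2=O\bigl(1/((\ell+1)\sin\theta)\bigr)$ [Sze75, Theorem 7.3.3]. Parseval's identity gives

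$$\|h\|^2=\sum_\ell(2\ell+1)f_\ell^2P_\ell(\cos\eta)^2=O\Bigl(\frac1{\sin\eta}\Bigr)\sum_\ell f_\ell^2 .$$

On the band, $\sin\chi\le\varrho:=\sin\xi+2\Delta$, and $\varrho=O(\log(2m)\sin\xi)$. The bound on $P_\ell$ gives $f_\ell^2=O(\Delta^2\varrho/(\ell+1))$. The terms with $\ell\le m$ therefore add up to $O(\Delta^2\varrho\log(2m))$. By Parseval's identity, the other terms add up to at most $\|f\|^2/m=O(\Delta\varrho/m)$.

Hence $\|h\|^2\le\mathrm{polylog}(m)\sin\xi/(m\sin\eta)$. Since $M=O(m)$, the lemma follows. ∎
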